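\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal{F}}

\title{Extremal number of prisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Janzer, Liu and Xu proved that the prism $C_{2\ell}^{\square}=C_{2\ell}\square K_2$ has extremal number $\Theta(n^{3/2})$ for all $\ell\ge4$. We give a short, self-contained proof of the upper bound, in the explicit form $\ex(n,C_{2\ell}^{\square})\le 11\ell n^{3/2}$. The same calculation recovers the Erd\H{o}s--Simonovits bound $O(n^{8/5})$ for the cube and gives $O(n^{23/15})$ for the hexagonal prism. The proof combines an inequality for codegrees around an edge with an eigenvalue estimate for closed walks.
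\end{abstract}

\section{Introduction}

The \emph{extremal number} $\ex(n,F)$ is the largest number of edges in an $F$-free graph on $n$ vertices. Its order of magnitude is unknown for most bipartite graphs $F$; see the survey of F\"uredi and Simonovits~\cite{FS}. One of the oldest solved cases is the $4$-cycle, where the upper bound of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} and the constructions of Brown~\cite{Brown} and of Erd\H{o}s, R\'enyi and S\'os~\cite{ERS} give $\ex(n,C_4)=\Theta(n^{3/2})$. This paper concerns a family of graphs obtained by gluing $4$-cycles into a ring.

\subsection{The prisms}

The \emph{prism} $C_{2\ell}^{\square}$ is the Cartesian product $C_{2\ell}\square K_2$. Its smallest instance $C_4^{\square}$ is the cube, for which Erd\H{o}s and Simonovits~\cite{ES} proved the bound $O(n^{8/5})$. He, Li and Feng~\cite{HLF} conjectured that every even prism has extremal number $O(n^{5/3-c})$ for some $c=c(\ell)>0$. Gao, Janzer, Liu and Xu confirmed this, and found the order of magnitude in all but two cases.

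\begin{theorem}[\cite{GJLX}]\label{thm:main}
If $\ell\ge4$ is an integer, then $\ex(n,C_{2\ell}^{\square})=\Theta_\ell(n^{3/2})$.
\end{theorem}

The lower bound holds because $C_{2\ell}^{\square}$ contains $C_4$. We prove the following upper bound without quoting any result from extremal graph theory.

\begin{theorem}\label{thm:explicit}
For all integers $\ell\ge2$ and $n\ge1$,
\[
\ex(n,C_{2\ell}^{\square})\le\max\Big\{13\sqrt{\ell}\,n^{3/2},\ 11\ell\, n^{\frac75+\frac{2}{5\ell}}\Big\}.
\]
\end{theorem}

For $\ell\ge4$ the right-hand side is at most $11\ell n^{3/2}$, so Theorem~\ref{thm:main} follows. For $\ell=2$ we recover the cube bound. For $\ell=3$ we get $O(n^{23/15})$, which improves the bound $O(n^{21/13}(\log n)^{24/13})$ of~\cite{GJLX}.

\subsection{The method and earlier work}

The proof in~\cite{GJLX} first applies a regularization lemma and a cleaning lemma. It then counts ladders with weights depending on codegrees, discards those containing a ``rich'' $4$-tuple, and glues the others in pairs using a random partition. Finally, it bounds the degenerate outcomes in a case analysis. None of these steps is needed here.

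Our starting point is a second argument from~\cite[Section 5.1]{GJLX}, which works for $\ell\ge7$. It looks for a cycle of pairwise disjoint edges in an auxiliary graph whose adjacencies are the $4$-cycles with small diagonal codegrees. We take this auxiliary graph from there. We also borrow the observation that a long ladder between the neighborhoods of two adjacent vertices closes up to a prism, and the deletion process used in that paper to embed grids. Lemma~\ref{lem:thick} is a version of~\cite[Lemma 2.7]{GJLX}.

Controlling degenerate closed walks by convexity is a method of Janzer~\cite{Janzer}. The reduction to repetitions at distance two, and from these to highly degenerate walks, is due to Kim, Lee, Liu and Tran~\cite{KLLT} and to Janzer and Sudakov~\cite{JS}. The latter also weight walks by inverse degrees. Lemma~\ref{lem:walks} is a matrix form of these ideas. A related trace estimate, for walks on ordered pairs of vertices, appears in~\cite{Lead}.

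What we add is the weighted inequality of Lemma~\ref{lem:local} and the way it is combined with Lemma~\ref{lem:walks}. The latter reduces all degenerate walks of length $2\ell$ to degenerate walks of length four. The former counts these directly, and it also shows that few $4$-cycles have a large diagonal codegree.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} contains three lemmas, from which Theorem~\ref{thm:explicit} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:conclude} comments on the case $\ell=3$.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notations.}
Throughout, $\ell\ge2$ is an integer and $t:=4\ell$. In the host graph $G$, we write $N(v)$ for the neighborhood of $v$ and $d(v_1,\dots,v_r)$ for the number of common neighbors of $v_1,\dots,v_r$. Repetitions are allowed, so $d(u,u)=d(u)$ is the degree of $u$. Degrees in the auxiliary graph $\Gamma$ are denoted by $\deg$. Closed walks are ordered tuples and may repeat vertices.

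We describe $C_{2\ell}^{\square}$ as the graph on $t$ vertices $x_i,y_i$ ($i\in\mathbb{Z}_{2\ell}$) with edges
\begin{equation}\label{eq:prism}
x_iy_i,\qquad x_iy_{i+1},\qquad x_{i+1}y_i\qquad(i\in\mathbb{Z}_{2\ell}).
\end{equation}
Its two long cycles are $x_0y_1x_2y_3\cdots$ and $y_0x_1y_2x_3\cdots$.

\smallskip
The first lemma bounds a weighted sum of triple codegrees around an edge.

\begin{lemma}\label{lem:local}
Let $G$ be $C_{2\ell}^{\square}$-free, let $uv\in E(G)$, and let $\omega:N(v)\to[0,M]$. Then, with all sums over $N(v)$,
\[
\sum_{x,x'}\omega(x)\omega(x')\,d(u,x,x')\le t\Big(\sum_x\omega(x)\Big)^2+2tM\sum_x\omega(x)\,d(u,x).
\]
\end{lemma}

\begin{proof}
Let $\cF$ be the set of triples $(x,y,x')$ with $x,x'\in N(v)$ and $y\in N(u)\cap N(x)\cap N(x')$. Give such a triple the weight $\omega(x)\omega(x')$, so that the left-hand side is the total weight of $\cF$. A \emph{line} is a subset of $\cF$ obtained by prescribing the entries in two of the three positions. As long as some line contains between $1$ and $t-1$ remaining triples, delete those triples.

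Each line is used at most once. The line prescribing $x$ and $x'$ removes weight at most $t\omega(x)\omega(x')$. A line prescribing $y$ and an outer entry $x$ removes weight at most $tM\omega(x)$, and for each $x$ there are at most $2d(u,x)$ non-empty lines of this kind. It therefore suffices to show that every triple is deleted.

Suppose that some triples survive. Any entry of a surviving triple can be replaced so as to give another surviving triple, with the new entry outside any given set of $t-1$ vertices. We use this to choose distinct vertices $x_i,y_i$ for $0\le i\le2\ell-1$. Set $x_0=u$ and $y_0=v$, and take a surviving triple. Replace its first entry by a new vertex $x_1$, and then its middle entry by a new vertex $y_1$. For $i=1,\dots,2\ell-2$ in turn, the current triple has $y_i$ in the middle and $x_i$ at one end. Replace the other end by a new vertex $x_{i+1}$, and then the middle by a new vertex $y_{i+1}$.

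These triples show that $x_iy_j\in E(G)$ whenever $i,j\ge1$ and $|i-j|\le1$. Moreover, every $x_i$ is adjacent to $y_0=v$ and every $y_i$ is adjacent to $x_0=u$. Thus all the edges in~\eqref{eq:prism} are present, a contradiction.
\end{proof}

Taking $\omega$ to be an indicator function shows that large codegrees are rare.

\begin{lemma}\label{lem:thick}
Let $G$ be $C_{2\ell}^{\square}$-free, let $uv\in E(G)$, and let $X=\{x\in N(v):d(u,x)^2>2t\,d(u)\}$. Then $\sum_{x\in X}d(u,x)\le4t\,d(u)$.
\end{lemma}

\begin{proof}
Put $\sigma=\sum_{x\in X}d(u,x)=\sum_{y\in N(u)}|N(y)\cap X|$. The definition of $X$ gives $\sigma^2\ge2t\,d(u)|X|^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:local} with $\omega=1_X$,
\[
\frac{\sigma^2}{d(u)}\le\sum_{y\in N(u)}|N(y)\cap X|^2=\sum_{x,x'\in X}d(u,x,x')\le t|X|^2+2t\sigma\le\frac{\sigma^2}{2d(u)}+2t\sigma.
\]
Hence $\sigma\le4t\,d(u)$.
\end{proof}

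The third lemma will be applied to the auxiliary graph. In a graph $\Gamma$, define the \emph{weight} of a closed walk $(e_0,\dots,e_{r-1})$ to be $w(e_0,\dots,e_{r-1})=\prod_i\deg(e_i)^{-1}$.

\begin{lemma}\label{lem:walks}
Let $\Gamma$ be a non-empty graph without isolated vertices, whose vertices are $2$-element subsets of a finite set $V$, and in which adjacent vertices are disjoint. Let $\beta>0$ be such that, for all $e\in V(\Gamma)$ and $v\in V$, at most $\beta\deg(e)$ neighbors of $e$ contain $v$. If $\Gamma$ has no $2\ell$-cycle consisting of pairwise disjoint sets, then
\[
1\le(4\ell^2)^\ell(2\beta)^{\ell-2}Z,\qquad\text{where}\quad Z:=\sum_{(e,g,f,g')}|e\cap f|^2\,w(e,g,f,g')
\]
and the sum is over all closed walks of length four in $\Gamma$.
\end{lemma}

\begin{proof}
Let $P$ be the symmetric matrix with $P(e,f)=(\deg(e)\deg(f))^{-1/2}$ for adjacent $e,f$ and $P(e,f)=0$ otherwise. Take an orthonormal basis of eigenvectors $\phi_s$, with eigenvalues $\lambda_s$. The vector $(\sqrt{\deg(e)})_e$ has eigenvalue $1$, so the total weight of closed walks of length $2\ell$ is
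\[
W:=\tr P^{2\ell}=\sum_s\lambda_s^{2\ell}\ge1.
\]

For $v\in V$, let $\Pi_v$ be the diagonal $0/1$ matrix indicating the sets that contain $v$. Put $c_{rs}=\sum_v\langle\phi_r,\Pi_v\phi_s\rangle^2$, so that $c_{rs}=c_{sr}\ge0$. For $2\le j\le2\ell-2$, the total weight of closed walks $(e_0,\dots,e_{2\ell-1})$ with $e_0\cap e_j\ne\emptyset$ is at most
\[
\sum_v\tr\big(\Pi_vP^j\Pi_vP^{2\ell-j}\big)=\sum_{r,s}c_{rs}\lambda_r^j\lambda_s^{2\ell-j}\le2\sum_{r,s}c_{rs}\lambda_r^2\lambda_s^{2\ell-2}.
\]
Here we used $a^jb^{2\ell-j}\le a^2b^{2\ell-2}+a^{2\ell-2}b^2$, which holds for all real $a,b$. By hypothesis, every closed walk of length $2\ell$ has intersecting sets in two cyclically non-consecutive positions. There are at most $2\ell^2$ pairs of positions, and weights are invariant under rotation. Writing $\rho_s=\sum_rc_{rs}\lambda_r^2\ge0$ and applying H\"older's inequality, we get
\[
W\le4\ell^2\sum_s\rho_s\lambda_s^{2\ell-2}\le4\ell^2\Big(\sum_s\rho_s^\ell\Big)^{1/\ell}W^{1-1/\ell}.
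\]
Thus $1\le W\le(4\ell^2)^\ell\sum_s\rho_s^\ell$. It remains to show that $\rho_s\le2\beta$ for all $s$ and that $\sum_s\rho_s^2\le Z$.

We have $\rho_s=\langle\phi_s,R\phi_s\rangle$, where $R=\sum_v\Pi_vP^2\Pi_v$ is the symmetric matrix with entries $R(e,f)=|e\cap f|\,P^2(e,f)$. Therefore
\[
\sum_s\rho_s^2\le\sum_s\|R\phi_s\|^2=\sum_{e,f}R(e,f)^2=Z.
\]
Also, $R$ is similar to the non-negative matrix with entries $R(e,f)\sqrt{\deg(f)/\deg(e)}$. The sum of row $e$ of this matrix is
\[
\sum_{v\in e}\ \sum_{g\in N_\Gamma(e)}\frac{|\{f\in N_\Gamma(g):v\in f\}|}{\deg(e)\deg(g)}\le2\beta.
\]
So every eigenvalue of $R$ is at most $2\beta$, and hence so is every $\rho_s$.
\end{proof}

\section{The prisms: Proof of Theorem~\ref{thm:explicit}}\label{sec:proof}

Every graph has a spanning bipartite subgraph containing at least half of its edges. So let $G$ be a bipartite $C_{2\ell}^{\square}$-free graph with $n$ vertices and average degree $d$, that is, with $nd/2$ edges. It suffices to prove that $d<13\sqrt{\ell n}$ or $d\le11\ell n^{\frac25+\frac2{5\ell}}$. Put $k:=d^2/n$. The first inequality holds if $k<40t=160\ell$, so we assume from now on that $k\ge40t$.

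\subsection{Building the auxiliary graph}

\begin{defn}
A $4$-cycle in $G$ is \emph{thin} if $d(u,x)^2\le2t\,d(u)$ for each of the four ordered pairs $(u,x)$ of opposite vertices on it.
\end{defn}

\begin{lemma}\label{lem:aux}
There are a number $D\ge kd/8$ and a non-empty graph $\Gamma$ with $V(\Gamma)\subseteq E(G)$ such that:
\begin{enumerate}[label=(\alph*)]
\item adjacent vertices of $\Gamma$ are opposite edges of a $4$-cycle in $G$;
\item $\Gamma$ has minimum degree at least $D$ and at most $ndD$ edges;
\item if $e=uv\in V(\Gamma)$ and some neighbor of $e$ contains a vertex $x$ in the same part of $G$ as $u$, then $d(u,x)^2\le\frac{32t}{k}\deg(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\sum_ud(u)^2\ge nd^2$. Since $\sum_{u,x}d(u,x)=S$, the number of closed walks $(u,v,x,y)$ in $G$ is
\[
\sum_{u,x}d(u,x)^2\ge\frac{S^2}{n^2}\ge kS.
\]
Given $u$ and $v$, Lemma~\ref{lem:thick} shows that at most $(4t+1)d(u)$ of these walks have $x=u$ or $d(u,x)^2>2t\,d(u)$. Summing over $(u,v)$ and over the four rotations of a walk, we find that at most $4(4t+1)S\le kS/2$ closed walks fail to traverse a thin $4$-cycle. Each $4$-cycle is traversed by eight walks, so there are at least $kS/16$ thin $4$-cycles.

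Let $\Gamma_0$ be the graph on $E(G)$ in which two edges are adjacent if they are opposite in a thin $4$-cycle. As $G$ is bipartite, two opposite edges determine the cycle, so $m:=|E(\Gamma_0)|\ge kS/8$. Set $D=m/(nd)\ge kd/8$. Repeatedly delete from $\Gamma_0$ a vertex $uv$ whose current degree is less than $D+\frac{k}{16}(d(u)+d(v))$. The number of edges lost is less than
\[
\frac{nd}{2}\,D+\frac{kS}{16}\le m,
\]
so a non-empty graph $\Gamma$ remains. It satisfies (a) and (b). In (c), the vertices $u$ and $x$ are opposite on a thin $4$-cycle, so $d(u,x)^2\le2t\,d(u)\le2t\cdot\frac{16}{k}\deg(e)$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:explicit}}

Take $\Gamma$ and $D$ from Lemma~\ref{lem:aux}. By (a) and~\eqref{eq:prism}, a $2\ell$-cycle in $\Gamma$ consisting of pairwise disjoint edges would give a copy of $C_{2\ell}^{\square}$ in $G$. So there is no such cycle.

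Let $e=uv\in V(\Gamma)$, and let $x$ lie in the same part of $G$ as $u$. A neighbor $xy$ of $e$ has $y\in N(u)\cap N(x)$, so at most $d(u,x)$ neighbors of $e$ contain $x$. By (b) and (c), the number of such neighbors is at most $\beta\deg(e)$, where
\[
\beta:=\sqrt{\frac{32t}{kD}}.
\]
The roles of $u$ and $v$ are symmetric, so Lemma~\ref{lem:walks} applies with this $\beta$. To bound $Z$, we use Lemma~\ref{lem:local} a second time.

\begin{claim}\label{cl:four}
For every $e=uv\in V(\Gamma)$, at most $3t\deg(e)^2$ closed walks $(e,g,f,g')$ in $\Gamma$ have $u\in f$.
\end{claim}

\begin{poc}
For $x\in N(v)$, let $\omega(x)$ be the number of neighbors of $e$ in $\Gamma$ that contain $x$. Each neighbor of $e$ contains exactly one vertex of $N(v)$, so $\sum_x\omega(x)=\deg(e)$. Put $M=\sqrt{\deg(e)}$. Since $k\ge32t$, part (c) gives $\omega(x)\le d(u,x)\le M$ whenever $\omega(x)>0$.

In a walk of the required kind, let $x\in g$ and $x'\in g'$ be the endpoints in $N(v)$, and write $f=uz$. As $f$ is adjacent to both $g$ and $g'$, the vertex $z$ is a common neighbor of $u$, $x$ and $x'$. By Lemma~\ref{lem:local}, the number of walks is therefore at most
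\[
\sum_{x,x'}\omega(x)\omega(x')\,d(u,x,x')\le t\deg(e)^2+2tM\cdot M\deg(e)=3t\deg(e)^2.\qedhere
\]
\end{poc}

We have $|e\cap f|^2\le2|e\cap f|$ and $w(e,g,f,g')\le1/(\deg(e)D^3)$. Applying Claim~\ref{cl:four} to both endpoints of each $e$, and then using (b) and $D\ge kd/8$, we obtain
\[
Z\le2\sum_{e\in V(\Gamma)}\frac{2\cdot3t\deg(e)^2}{\deg(e)D^3}=\frac{24t\,|E(\Gamma)|}{D^3}\le\frac{24tnd}{D^2}\le\frac{192tn}{kD}=6n\beta^2.
\]
Lemma~\ref{lem:walks} now gives
\begin{equation}\label{eq:final}
1\le2n\,(8\ell^2\beta)^\ell.
\end{equation}
Finally, $\beta^2\le256t/(k^2d)=1024\,\ell n^2/d^5$. Substituting this into~\eqref{eq:final} yields $d^{5/2}\le256\,\ell^{5/2}n(2n)^{1/\ell}$. Since $\ell\ge2$, it follows that
\[
d\le2^{17/5}\ell\,n^{\frac25+\frac2{5\ell}}\le11\ell\,n^{\frac25+\frac2{5\ell}}.
\]
This proves Theorem~\ref{thm:explicit}, and with it Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:conclude}

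The role of the condition $\ell\ge4$ can be read off from~\eqref{eq:final}. When $d=C\sqrt n$, our estimate for $\beta$ is $O_\ell(C^{-5/2}n^{-1/4})$, and it takes a fourth power of this to cancel the factor $n$.

For the hexagonal prism, Gao, Janzer, Liu and Xu~\cite{GJLX} conjectured that the extremal number is again $\Theta(n^{3/2})$. Our argument does not settle this. It leaves the bounds
\[
\Omega(n^{3/2})\le\ex(n,C_6^{\square})\le O(n^{3/2+1/30}).
\]

\end{document}
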